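\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\begin{document}

\title{Stars versus fixed graphs size Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize
\noindent The size Ramsey number $\hat R(G_1,\ldots,G_t)$ is the least number of edges of a graph in which every edge coloring with $t$ colors produces, for some $i$, a copy of $G_i$ in color $i$. Let $S_n$ be the star with $n$ edges. We prove that
$\hat R(S_n,F)=\big(\chi(\chi-2)/2+o(1)\big)n^2$
for every fixed graph $F$ of chromatic number $\chi\geq 4$. This settles a conjecture made in 2003 by Pikhurko, who proved the case $\chi=4$. It also shows that the formula for $\hat R(S_n,K_m)$ conjectured by Faudree and Sheehan in 1983, which is false for $m=3$, is asymptotically correct for every $m\geq4$. The result extends to any number of stars versus any number of fixed graphs.}
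\end{abstract}

\section{Introduction}

All graphs are finite and simple. The number of edges and the chromatic number of a graph $G$ are written $e(G)$ and $\chi(G)$. For $X\subseteq V(G)$, we write $e(X)$ and $\Delta(X)$ for the number of edges and the maximum degree of the subgraph induced by $X$, and $\deg_X(v)$ for the number of neighbors of a vertex $v$ in $X$. The complete graph on $n$ vertices is $K_n$, and the star with $n$ edges is $S_n$. A {\it homomorphism} from $F$ to $G$ is a map $V(F)\to V(G)$ that sends edges to edges.

\medskip
The notation $G\rightarrow(G_1,\ldots,G_t)$ means that every coloring of the edges of $G$ with colors $1,\ldots,t$ has, for some $i$, a copy of $G_i$ in color $i$. The least number of vertices of such a graph $G$ is the {\it Ramsey number} $R(G_1,\ldots,G_t)$. The least number of edges is the {\it size Ramsey number} $\hat R(G_1,\ldots,G_t)$, introduced by Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}.

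\medskip
A color class avoids $S_n$ exactly when its maximum degree is less than $n$. So a Ramsey problem involving stars asks whether a Ramsey property survives the deletion of an arbitrary subgraph of bounded degree. Omidi, Raeisi and Rahimi \cite{ORR} found the least number of vertices needed for this when the other target graphs are matchings (stripes). We study the least number of edges when the other targets are arbitrary fixed graphs.

\medskip
This question goes back to Erd\H{o}s \cite{Erdos81}, who conjectured that $\hat R(S_n,K_3)=\binom{2n+1}{2}-\binom n2$. Faudree and Sheehan \cite{FS} proposed a formula for all complete graphs. For $n\geq m$ it reads
\begin{equation}\label{FS}
\hat R(S_n,K_m)=\binom{(m-1)n+1}{2}-\binom n2 .
\end{equation}
Miralaei, Omidi and Shahsiah \cite{MOS} proved their conjecture in the opposite range $m\geq n^3+2n^2+2n$. When the star is large, the problem is more delicate. Pikhurko showed that (\ref{FS}) has the wrong leading term for $m=3$ and the right one for $m=4$.

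\begin{theorem}\label{pik}{\rm\cite{P1,P2}}
Let $F$ be a fixed graph and let $n\to\infty$.

\smallskip
\noindent 1)~If $\chi(F)=3$, then $\hat R(S_n,F)=(1+o(1))n^2$.

\smallskip
\noindent 2)~If $\chi(F)=\chi\geq4$, then $\hat R(S_n,F)\leq\big(\chi(\chi-2)/2+o(1)\big)n^2$. This bound is sharp when $\chi=4$.
\end{theorem}

Pikhurko \cite{P2} conjectured that the bound in 2) is sharp for every $\chi\geq 4$. To our knowledge, this has remained open for every $\chi\geq5$.

\medskip
We prove the conjecture, for any number of colors. Given graphs $F_1,\ldots,F_c$, each with at least one edge, let $r(F_1,\ldots,F_c)$ be the largest $r$ for which the edges of $K_r$ can be colored with $1,\ldots,c$ so that no $F_i$ has a homomorphism to the graph of color $i$. Thus $r+1$ is the Ramsey number for homomorphic images, as in Burr, Erd\H{o}s and Lov\'asz \cite{BEL}.

\begin{theorem}\label{main}
Let $F_1,\ldots,F_c$ be fixed graphs with $r=r(F_1,\ldots,F_c)\geq3$. Let $t_1,\ldots,t_s$ be positive integers and put $\Sigma=\sum_{i=1}^s(t_i-1)$. As $\Sigma\to\infty$, with no restriction on $s$,
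$$\hat R(S_{t_1},\ldots,S_{t_s},F_1,\ldots,F_c)=\Big(\frac{r^2-1}{2}+o(1)\Big)\Sigma^2 .$$
If all the $F_i$ are complete graphs, the error term is $O(\Sigma^{3/2}\sqrt{\ln\Sigma})$.
\end{theorem}

For a single graph we have $r(F)=\chi(F)-1$, which gives Pikhurko's conjecture.

\begin{corollary}\label{cor1}
If $F$ is a fixed graph with $\chi(F)=\chi\geq4$, then
$$\hat R(S_n,F)=\Big(\frac{\chi(\chi-2)}{2}+o(1)\Big)n^2 .$$
\end{corollary}

For complete graphs, $r+1$ is the classical Ramsey number, and we obtain the following.

\begin{corollary}\label{cor2}
Fix $m_1,\ldots,m_c\geq2$ such that $R=R(K_{m_1},\ldots,K_{m_c})\geq4$. Then
$$\hat R(S_n,K_{m_1},\ldots,K_{m_c})=\frac{R(R-2)}{2}\,n^2+O\big(n^{3/2}\sqrt{\ln n}\big).$$
\end{corollary}

In particular, for each fixed $m\geq4$ the two sides of (\ref{FS}) differ by $O(n^{3/2}\sqrt{\ln n})$. We do not decide whether they are equal.

\medskip
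The hypothesis $r\geq3$ holds as soon as one of the $F_i$ has chromatic number at least $4$, or two of them are non-bipartite. It cannot be weakened: for $r=2$ the formula would give the coefficient $3/2$, while Theorem \ref{pik} gives $1$.

\medskip
The upper bound in Theorem \ref{main} uses the known construction behind (\ref{FS}) and Theorem \ref{pik}. The new part is the lower bound, which rests on a vertex partition result, Lemma \ref{partition}. Its proof uses a potential function of Favaron \cite{Favaron}, related to that of Lov\'asz \cite{Lovasz}, together with the standard device of repeatedly deleting a vertex of maximum degree. The potential yields a sequence of vertex classes, each dominating the later ones. We show that whenever a class after the first spans too few edges, it can be mixed with the preceding class to make room for further vertices. The proof does not use Theorem \ref{pik}.

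\section{Proof of Theorem \ref{main}}

For a graph $G$, a positive integer $k$ and a set $X\subseteq V(G)$, put
$$\Phi(X)=k|X|-e(X).$$
We begin with the observation underlying \cite{Favaron}.

\begin{lemma}\label{dom}
Let $U\subseteq V(G)$, and let $L$ maximize $\Phi$ among the subsets of $U$. Then $\Delta(L)\leq k$, and $\deg_L(v)\geq k$ for every $v\in U\setminus L$.
\end{lemma}

\noindent\textbf{Proof. }Removing a vertex $v$ from $L$ changes $\Phi$ by $\deg_L(v)-k$. Adding a vertex $v\in U\setminus L$ changes it by $k-\deg_L(v)$. Neither change is positive.
$\hfill\blacksquare$

\medskip
We also use Vizing's theorem and the following two results.

\begin{theorem}\label{chernoff}{\rm\cite[Theorems 2.1 and 2.10]{JLR}}
If $\xi$ is a binomial or hypergeometric random variable with mean $\lambda$, and $\rho>0$, then
$$\mathbb P(\xi\geq\lambda+\rho)\leq\exp\Big(-\frac{\rho^2}{2(\lambda+\rho/3)}\Big).$$
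\end{theorem}

\begin{theorem}\label{erdos}{\rm\cite{Erdos64}}
Let $u\geq2$ and $p\geq1$ be integers and let $\gamma>0$. If $N$ is sufficiently large, then every $u$-uniform hypergraph with $N$ vertices and at least $\gamma N^u$ edges contains a complete $u$-partite $u$-uniform hypergraph with parts of size $p$.
\end{theorem}

The next lemma is the main step.

\begin{lemma}\label{partition}
Let $r\geq3$ and $k\geq\max\{r,100\}$ be integers, and let $G$ be a graph with
$$e(G)\leq\frac{r^2-1}{2}\,k^2-2rk .$$
Then $V(G)$ can be partitioned into $r$ sets, possibly empty, each inducing a subgraph of maximum degree at most $k+4\sqrt{k\ln k}$.
\end{lemma}

\noindent\textbf{Proof. }Put $\rho=4\sqrt{k\ln k}$, so that $\rho\leq k$. Call a set $X$ {\it sparse} if $\Delta(X)\leq k+\rho$. Every set of at most $k$ vertices is sparse. Suppose, for a contradiction, that $V(G)$ has no partition into $r$ sparse sets.

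We may assume that $G$ has no isolated vertices, so $|V(G)|\leq r^2k^2\leq k^4$. By Theorem \ref{chernoff}, a binomial or hypergeometric variable with mean at most $k$ exceeds its mean by $\rho$ with probability at most $\exp(-3\rho^2/(8k))=k^{-6}$. The union bound gives the following.

\medskip
\noindent$(\ast)$ {\it Given at most $2|V(G)|$ such variables, with positive probability none of them exceeds its mean by more than $\rho$.}

\medskip
Let $V_1=V(G)$. For $j=1,\ldots,r$, choose $L_j\subseteq V_j$ maximizing $\Phi$, and put $V_{j+1}=V_j\setminus L_j$. Let $Z=V_{r+1}$ and $z=|Z|$. By Lemma \ref{dom} the sets $L_j$ are sparse, so $z\geq1$. A vertex of $Z$ has at least $k$ neighbors in every $L_j$. Hence the numbers
$$\delta_j=|L_j|-k,\qquad x_j(v)=\deg_{L_j}(v)-k\quad(v\in V_{j+1})$$
are non-negative. For $X\subseteq V_{j+1}$, write $x_j(X)=\sum_{v\in X}x_j(v)$. Define
$$\varepsilon_j=\frac{k^2}{2}-e(L_{j+1})-x_j(L_{j+1})\qquad(1\leq j\leq r-1).$$

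There are exactly $k|V_{j+1}|+x_j(V_{j+1})$ edges between $L_j$ and $V_{j+1}$. Therefore
$$e(G)\geq\sum_{j=1}^{r-1}\big(e(L_{j+1})+x_j(L_{j+1})\big)+x_1(V_3)+k\sum_{j=1}^r|V_{j+1}| .$$
Since $\sum_{j=1}^r|V_{j+1}|=rz+\sum_{j=2}^r(j-1)(k+\delta_j)$, this can be rewritten as
\begin{equation}\label{count}
e(G)\geq\frac{r^2-1}{2}\,k^2+rkz+k\sum_{j=2}^r(j-1)\delta_j+x_1(V_3)-\sum_{j=1}^{r-1}\varepsilon_j .
\end{equation}
It remains to bound the last sum. The first claim shows that if $\varepsilon_j$ is large, then deleting a few vertices from $L_j\cup L_{j+1}$ leaves a graph of small maximum degree.

\bigskip\noindent{\bf Claim 1.} Let $1\leq j\leq r-1$ and $Y=L_j\cup L_{j+1}$. Let $\zeta\geq0$ be an integer, and let $a$ and $w_t$, for $0\leq t<k-\zeta$, be non-negative numbers such that
$$\varepsilon_j>k\zeta+\frac{ka}{2}+\sum_t w_t .$$
Then there are an integer $t$ with $0\leq t<k-\zeta$ and a set $E\subseteq Y$ of size $t$ with the following property. If
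$$b=k-\zeta-t,\qquad \mu=k+a+w_t+b,$$
then
\begin{equation}\label{degree}
\Big(1-\frac b\mu\Big)\Delta(Y\setminus E)\leq k\qquad\mbox{and}\qquad\Delta(Y\setminus E)\leq\mu .
\end{equation}

\medskip
\noindent{\it Proof of Claim 1. }Since $\varepsilon_j\leq k^2/2$, we have $\zeta<k$. Put $m=k-\zeta$ and $Y_0=Y$. For $0\leq t<m$, obtain $Y_{t+1}$ from $Y_t$ by deleting a vertex of maximum degree in the subgraph induced by $Y_t$. We count $e(Y)$ in two ways:
$$\sum_{t=0}^{m-1}\Delta(Y_t)+e(Y_m)=e(Y)=e(L_j)+k|L_{j+1}|+\frac{k^2}{2}-\varepsilon_j .$$
As $Y_m\subseteq V_j$, the choice of $L_j$ gives $\Phi(Y_m)\leq\Phi(L_j)$, that is,
$$e(Y_m)\geq e(L_j)+k\big(|L_{j+1}|-m\big).$$
Consequently,
\begin{equation}\label{greedy}
\sum_{t=0}^{m-1}\big(\Delta(Y_t)-k\big)\leq\frac{k^2}{2}-\varepsilon_j .
\end{equation}

Suppose that $\Delta(Y_t)-k>k(m-t)/(k+a+w_t)$ for every $t<m$. Since $m-t\leq k$, we have
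$$\frac{k(m-t)}{k+a+w_t}\geq\frac{k(m-t)}{k+a}-w_t .$$
Using also $m^2/(k+a)\geq2m-(k+a)$, we find that the left side of (\ref{greedy}) is at least
$$\frac{km^2}{2(k+a)}-\sum_t w_t\;\geq\;\frac{k^2}{2}-k\zeta-\frac{ka}{2}-\sum_t w_t\;>\;\frac{k^2}{2}-\varepsilon_j ,$$
a contradiction. So for some $t<m$,
$$\Delta(Y_t)\leq k+\frac{kb}{k+a+w_t}=\frac{k\mu}{\mu-b}.$$
As $\mu-b\geq k$, both inequalities in (\ref{degree}) hold with $E=Y\setminus Y_t$.
$\hfill\square$

\medskip
For $j\geq2$, a random split turns this into room for $\zeta$ further vertices.

\bigskip\noindent{\bf Claim 2.} Let $2\leq j\leq r-1$, and let $\zeta\geq0$ be an integer with
$$\varepsilon_j>\frac32k\zeta+\frac k2(\delta_j+\delta_{j+1}).$$
Then $L_j\cup L_{j+1}$ can be partitioned into a sparse set and a set of $k-\zeta$ vertices.

\medskip
\noindent{\it Proof of Claim 2. }Apply Claim 1 with $a=\delta_j+\delta_{j+1}+\zeta$ and all $w_t=0$. Then
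$$\mu=2k+\delta_j+\delta_{j+1}-t=|Y\setminus E| .$$
Choose a $b$-element subset $T$ of $Y\setminus E$ uniformly at random. For each $v\in Y\setminus E$, the number of neighbors of $v$ in $Y\setminus(E\cup T)$ is hypergeometric, and its mean is at most $k$ by (\ref{degree}). By $(\ast)$, we can choose $T$ so that $Y\setminus(E\cup T)$ is sparse. The remaining set $E\cup T$ has $t+b=k-\zeta$ vertices.
$\hfill\square$

\medskip
This argument is too weak for $j=1$, because $\delta_1$ does not occur in (\ref{count}) and may be very large. Instead, we use a third class. It takes the deleted vertices of $L_2$ in exchange for vertices with few neighbors in $L_1$.

\bigskip\noindent{\bf Claim 3.} Let $W\subseteq V_3$ have $k+\zeta$ vertices, where $\zeta\geq1$, and suppose that
$$\varepsilon_1>\frac32k\zeta+\frac k2\delta_2+x_1(W).$$
Then $L_1\cup L_2\cup W$ can be partitioned into three sparse sets.

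\medskip
\noindent{\it Proof of Claim 3. }List the vertices of $W$ as $v_1,\ldots,v_{k+\zeta}$ in non-decreasing order of $x_1$. Apply Claim 1 with $j=1$, $a=\delta_2+\zeta$ and $w_t=x_1(v_{\zeta+t})$. Its hypothesis holds because $\sum_t w_t\leq x_1(W)$. We obtain $t$, $E$ and $b$, with
$$\mu=2k+\delta_2+w_t-t .$$
Put
$$u=|E\cap L_1|,\qquad P=\{v_1,\ldots,v_{\zeta+t-u}\},\qquad Q=P\cup(E\cap L_1).$$
Then $|Q|=\zeta+t=k-b$. Form a random set $T\subseteq Y\setminus E$ by including each vertex independently with probability $\eta=b/\mu$. The sets
$$A_1=(W\setminus P)\cup(E\cap L_2),\qquad A_2=Q\cup T,\qquad A_3=Y\setminus(E\cup T)$$
partition $L_1\cup L_2\cup W$. The set $A_1$ is sparse, since it has $(k-t+u)+(t-u)=k$ vertices.

Let $v\in Y\setminus E$. By (\ref{degree}), the expected number of neighbors of $v$ in $A_3$ is at most $k$, and the expected number in $A_2$ is at most $|Q|+\eta\mu=k$.

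Now let $v\in Q$. We have $\deg_{L_1}(v)\leq k+w_t$. For $v\in P$ this follows from the ordering of $W$, and for $v\in L_1$ it follows from Lemma \ref{dom}. Let $h$ be the number of vertices of $E\cap L_1$ that are not neighbors of $v$, counting $v$ itself if it lies in this set. Then $\deg_Q(v)\leq k-b-h$, and
$$\deg_{Y\setminus E}(v)\leq\big(k+w_t-(u-h)\big)+\big(k+\delta_2-(t-u)\big)=\mu+h .$$
So the expected number of neighbors of $v$ in $A_2$ is at most
$$k-b-h+\eta(\mu+h)=k-(1-\eta)h\leq k .$$

Each of these numbers of neighbors is a non-negative constant plus a binomial variable. By $(\ast)$, we can choose $T$ so that $A_2$ and $A_3$ are sparse.
$\hfill\square$

\medskip
We now combine the claims. For $2\leq j\leq r-1$, let $g_j$ be the least non-negative integer such that
\begin{equation}\label{ej}
\varepsilon_j\leq\frac32k(g_j+1)+\frac k2(\delta_j+\delta_{j+1}).
\end{equation}
If $g_j\geq1$, then Claim 2 applies with $\zeta=g_j$. Hence $L_j\cup L_{j+1}$, together with any set of at most $g_j$ vertices of $Z$, can be partitioned into two sparse sets. This is trivially true also when $g_j=0$. Put $g_j=0$ for $j\geq r$.

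The pairs $(L_j,L_{j+1})$ with $j$ even are disjoint. If they could absorb all of $Z$, we would have a partition of $V(G)$ into $r$ sparse sets. Therefore
\begin{equation}\label{even}
g_2+g_4+g_6+\cdots<z .
\end{equation}
In the same way, $g_5+g_7+\cdots<z$. Let the pairs with odd $j\geq5$ absorb $g_5+g_7+\cdots$ vertices of $Z$, and let $Z'$ be the rest of $Z$.

Put $\ell=\min\{r,4\}$. If $g_3\geq1$, let $C\subseteq L_3\cup L_4$ be the set of $k-g_3$ vertices given by Claim 2. Otherwise let $C=L_\ell$. In both cases $|C|\leq k+\delta_\ell-g_3$, and the set $(L_3\cup L_\ell)\setminus C$ is sparse; it is empty when $r=3$. Put $W=C\cup Z'$.

The vertices outside $L_1\cup L_2\cup W$ are now partitioned into $r-3$ sparse sets. Hence $L_1\cup L_2\cup W$ has no partition into three sparse sets. In particular, $W$ is not sparse, so $\zeta=|W|-k$ satisfies
$$1\leq\zeta\leq z+\delta_\ell-(g_3+g_5+\cdots).$$
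The hypothesis of Claim 3 must fail, and $W\subseteq V_3$. Thus
\begin{equation}\label{e1}
\varepsilon_1\leq\frac32k\big(z+\delta_\ell-(g_3+g_5+\cdots)\big)+\frac k2\delta_2+x_1(V_3).
\end{equation}
Adding (\ref{e1}) to the inequalities (\ref{ej}), and using (\ref{even}), gives
$$\sum_{j=1}^{r-1}\varepsilon_j\leq3kz+k\Big(\sum_{j=2}^{r-1}\delta_j+\frac12\delta_r+\frac32\delta_\ell\Big)+x_1(V_3)+\frac32(r-2)k .$$
In the large parentheses, the total coefficient of $\delta_\ell$ is $2$ if $\ell=3$ and at most $5/2$ if $\ell=4$. Every other coefficient is at most $1$. So the coefficient of each $\delta_j$ is at most $j-1$. Since also $3kz\leq rkz$, inequality (\ref{count}) yields
$$e(G)\geq\frac{r^2-1}{2}\,k^2-\frac32(r-2)k ,$$
which contradicts the assumption on $e(G)$.
$\hfill\blacksquare$

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.} We first prove the lower bound. Let $\Sigma$ be large, and let $k$ be the largest integer with $k+4\sqrt{k\ln k}\leq\Sigma-1$. Then $k=\Sigma-O(\sqrt{\Sigma\ln\Sigma})$. Let $G$ be any graph with at most $(r^2-1)k^2/2-2rk$ edges. By Lemma \ref{partition}, $V(G)$ has a partition $U_1,\ldots,U_r$ with $\Delta(U_i)\leq\Sigma-1$ for every $i$.

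By Vizing's theorem, the edges inside the parts form a union of $\Sigma$ matchings. As in \cite[Lemma 2.1]{ORR}, give $t_i-1$ of these matchings the color reserved for $S_{t_i}$, for each $i$. None of these colors contains its star.

Next, take a coloring of $K_r$ as in the definition of $r(F_1,\ldots,F_c)$, and give all edges between $U_p$ and $U_q$ the color of the edge $pq$. A copy of $F_i$ in its color would give a homomorphism from $F_i$ to the $i$-th color class of $K_r$, so there is no such copy. Hence
$$\hat R(S_{t_1},\ldots,S_{t_s},F_1,\ldots,F_c)>\frac{r^2-1}{2}\,k^2-2rk=\frac{r^2-1}{2}\,\Sigma^2-O\big(\Sigma^{3/2}\sqrt{\ln\Sigma}\big).$$

\medskip
For the upper bound, put $n=\Sigma+1$ and let $h\geq1$ be an integer. Let $G$ consist of a clique $A$ on $(r-1)n+h$ vertices, an independent set of $n$ further vertices, and all edges between the two. Then
\begin{equation}\label{size}
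e(G)=\binom{rn+h}{2}-\binom n2 .
\end{equation}
Consider an edge coloring of $G$ in which no $S_{t_i}$ appears in its color, and let $H$ be the spanning subgraph formed by the other $c$ colors. Each vertex meets at most $\Sigma=n-1$ edges of the star colors. So each vertex of $A$ is adjacent in $H$ to all but at most $n$ vertices of $G$, counting itself.

It follows that any set of at most $r-1$ vertices of $A$ has at least $h$ common $H$-neighbors in $A$, and any $r$ vertices of $A$ have at least $h$ common $H$-neighbors in $V(G)$. Choosing vertices one at a time, we find at least $h^{r+1}/(r+1)!$ copies of $K_{r+1}$ in $H$.

If all the $F_i$ are complete, take $h=1$. By the definition of $r$, a copy of $K_{r+1}$ in $H$ contains some $F_i$ in its color. By (\ref{size}), $e(G)=(r^2-1)\Sigma^2/2+O(\Sigma)$, as required.

In general, fix $\theta>0$ and take $h=\lceil\theta n\rceil$. Apply Theorem \ref{erdos} to the hypergraph of copies of $K_{r+1}$ in $H$. For any fixed $p$ and all large $n$, it shows that $H$ contains a complete $(r+1)$-partite graph with parts of size $p$. Take $p$ large in terms of $F_1,\ldots,F_c$, and apply the bipartite Ramsey theorem to each pair of parts in turn. We obtain subsets of the parts, each of size $\max_i|V(F_i)|$, such that the edges between any two of them have a single color.

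This defines a coloring of $K_{r+1}$. By the maximality of $r$, some $F_i$ has a homomorphism to its $i$-th color class, and the subsets are large enough to turn this homomorphism into a copy of $F_i$ in its color. Therefore $G\rightarrow(S_{t_1},\ldots,S_{t_s},F_1,\ldots,F_c)$. By (\ref{size}),
$$e(G)=\Big(\frac{(r+\theta)^2-1}{2}+o(1)\Big)\Sigma^2 ,$$
and letting $\theta\to0$ completes the proof.
$\hfill\blacksquare$

\end{document}
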